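\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\boldsymbol{\ell}}

\title{On insensitivity of birth-death processes without stationarity, with applications to density-dependent branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a population founded by one individual, in which lifetimes are independent copies of a random variable $Q$ with mean $1$ and births occur at rate $\alpha(n)$ while $n$ individuals are alive. Ball, Britton and Neal showed that the mean time $\mE[A_n]$ spent in state $n$ is insensitive to the distribution of $Q$ under a positive recurrence condition, and also when $\alpha$ is linear. We obtain a formula for $\mE[A_n]$ with no condition on $\alpha$ or $Q$, and determine all birth rates for which it is insensitive. For each fixed $n$, insensitivity holds if and only if either the Karlin--McGregor series $\rho=\sum_k k!/\{\alpha(1)\cdots\alpha(k)\}$ diverges or the process is a supercritical branching process. For a given $Q$, the formula of the positive recurrent case remains valid exactly when extinction is certain. The survival probability is always at most $2/\rho$, and the constant $2$ is best possible, but extinction can be certain when $\rho<\infty$, even with constant lifetimes. When $\alpha(n)$ is nondecreasing and $\alpha(n)/n$ is nonincreasing, we determine the survival probability for every $Q$ up to absolute constants, which gives a necessary and sufficient integral test for extinction.
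\end{abstract}

\noindent\emph{Keywords:} Birth-death process; density dependence; extinction criterion; insensitivity; time reversal.

\noindent\emph{2020 Mathematics Subject Classification:} Primary 60J80; Secondary 60K25, 92D25.

\section{Introduction}\label{S:intro}

Which features of a population process are determined by the mean lifetime of its members? Suppose that lifetimes are independent and identically distributed (\emph{iid}) copies of a random variable $Q$, with $\mE[Q]=1$, and that births occur at rate $\alpha(n)$ when the population has size $n$. A quantity is called \emph{insensitive} if it takes the same value for all such $Q$. In the branching process $\alpha(n)=\lambda n$, started from one individual, the mean time $\mE[A_n]$ spent with $n$ individuals alive is $\lambda^{n-1}/n$ if $\lambda\le1$ and $1/(\lambda n)$ if $\lambda>1$. It is therefore insensitive even in the supercritical case, where the extinction probability is not. It is natural to ask whether this is typical of populations that may grow without bound.

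The classical theory of insensitivity concerns stationary distributions; see \cite{Sev57,Whittle85,Z07}. Ball, Britton and Neal \cite{BBN} applied it to populations by restarting the process after each extinction. Their main theorem gives insensitive formulae for $\mE[A_n]$ and for the mean duration, total progeny and total lifetime, provided that the restarted process has a stationary distribution with finite mean birth rate. This excludes all null recurrent and transient birth rates. Critical and supercritical branching processes were treated separately, by Britton and Neal \cite{BN13} using phase-type lifetimes and in \cite{BBN} using a formula of Lambert \cite{Lambert11}. Both arguments rely on the linearity of $\alpha$, and we know of no corresponding result for other null recurrent or transient rates.

We dispense with stationarity by using two tools. The first is a reversal of time, which turns $\mE[A_n]$ into an extinction probability. Time reversal is a standard route to insensitivity in equilibrium \cite{Kelly}, and was applied to branching processes with general lifetimes in \cite{DFL}. The second is the observation that the changes in the extinction probability caused by births form a flow of finite energy. The method of flows and energy comes from reversible Markov chains \cite{Lyons83,LP}; see \cite{GL} for non-reversible chains. The balance of residual lifetimes that makes it work here is the one underlying \cite{Z07}, Theorem 1.

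Section \ref{S:generic} treats arbitrary birth rates. Theorem \ref{thm:main} extends the main theorem of \cite{BBN} to all $\alpha$, explosive ones included. It shows in particular that the Karlin--McGregor condition \cite{KM}, which characterises certain extinction for exponential lifetimes, implies certain extinction for all lifetimes. Theorem \ref{thm:class} gives the complete list of birth rates for which $\mE[A_n]$ is insensitive: among transient rates, the branching process is the only one. Section \ref{S:special} examines particular models. After recovering the branching process formula in Section \ref{S:BP}, we give in Section \ref{S:DD} an exact extinction test for density-dependent branching processes with arbitrary lifetimes. We deduce that the Karlin--McGregor criterion is correct for all nondecreasing $\alpha$ if and only if $Q$ has finite variance. Section \ref{S:const} shows that, without monotonicity, the criterion fails even for constant lifetimes, and Section \ref{S:PS} transfers the classification to processor-sharing queues. The two longer proofs are in the appendices.

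\section{Generic model}\label{S:generic}

One individual is born at time $0$. Lifetimes are \emph{iid} copies of a random variable $Q>0$, with law $F$ and $\mE[Q]=1$. Births occur at rate $\alpha(n)\in[0,\infty)$ while $n\ge1$ individuals are alive, and state $0$ is absorbing. Let $Y_t$ be the number alive at time $t$. If infinitely many births occur in a finite time, we set $Y_t=\infty$ from then on. The process \emph{survives} if it never reaches $0$, and $\kappa$ denotes the probability of survival. As in \cite{BBN}, let
\[
A_n=\int_0^\infty 1_{\{Y_t=n\}}\,\md t,\qquad T=\int_0^\infty 1_{\{Y_t>0\}}\,\md t,
\]
let $C$ be the number of individuals ever born, including the first, and let $S$ be the sum of their lifetimes.

Put $c_0=1$ and
\begin{equation}\label{eq:cw}
c_n=\frac{\alpha(1)\cdots\alpha(n)}{n!},\qquad w_n=\frac{c_{n-1}}{n}\quad(n\ge1),\qquad \rho=\sum_{n=0}^\infty\frac1{c_n},
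\end{equation}
where $1/0=\infty$ and $1/\infty=0$. Note that $\alpha(n)w_n=c_n$. The main theorem of \cite{BBN} states that if $\sum_n c_n<\infty$ then $\mE[A_n]=w_n$ and
\begin{equation}\label{eq:TCS}
\mE[T]=\sum_{n=1}^\infty w_n,\qquad \mE[C]=\mE[S]=\sum_{n=0}^\infty c_n.
\end{equation}
For $Q\sim{\rm Exp}(1)$ it is classical \cite{KM} that $\kappa=1/\rho$ and that, if $\rho<\infty$, the extinction probability from $n$ individuals is
\begin{equation}\label{eq:KM}
\rho^{-1}\sum_{k\ge n}1/c_k.
\end{equation}

For general $Q$, the unordered list $\bR_t$ of residual lifetimes at time $t$ is a Markov process. Let $h(\bx)$ be its extinction probability when started from $\bx=(x_1,\ldots,x_n)$, with $h(\emptyset)=1$. Then $h>0$, since it is possible that no birth occurs. Let $L_1,L_2,\ldots$ have the size-biased law $\ell F(\md\ell)$ and let $U_1,U_2,\ldots$ be uniform on $(0,1)$, all of these variables and $Q$ being independent. Both $X_i=U_iL_i$ and $L_i-X_i$ have the equilibrium density $\mP(Q>x)$, $x>0$. Write $\bX_n=(X_1,\ldots,X_n)$, $\bL_n=(L_1,\ldots,L_n)$ and
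\[
q_n=\mE[h(\bX_n)].
\]
Thus $q_n$ is the extinction probability of $n$ individuals having independent equilibrium residual lifetimes.

\begin{lem}\label{lem:rev}
For $n\ge1$ and every symmetric measurable $g\ge0$,
\begin{equation}\label{eq:rev}
\mE\left[\int_0^\infty g(\bR_t)1_{\{Y_t=n\}}\,\md t\right]=w_n\,\mE[h(\bL_n-\bX_n)\,g(\bX_n)].
\end{equation}
\end{lem}

\begin{proof}
A history on $[0,t]$ with $Y_t=n$ involves $n$ living individuals and some number $m\ge0$ of dead ones. Describe the living by their ages $a_i$ and lifetimes $\ell_i>a_i$, and the dead by the times $u_j$ elapsed since their deaths and their lifetimes $\ell_j'$. Then $t$ is the largest of the numbers $a_i$ and $u_j+\ell_j'$. Apart from finitely many $s$, the population size at time $t-s$ is
\[
y(s)=\sum_{i=1}^n1_{\{s<a_i\}}+\sum_{j=1}^m1_{\{u_j\le s<u_j+\ell_j'\}}.
\]
The data describe a history precisely when $y>0$ on $[0,t)$. Call the set of such data $\mathcal H_m$.

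The history has the usual point process likelihood, with respect to $F$ for each lifetime and Lebesgue measure for the $n+m-1$ birth times other than the first. Given the lifetimes and the identity of the first individual, the map from $t$ and these birth times to $(a_i),(u_j)$ has Jacobian $\pm1$. Allowing for the labellings of the living and of the dead, the left-hand side of \eqref{eq:rev} equals
\[
\sum_{m=0}^\infty\frac1{n!\,m!}\int_{\mathcal H_m}g(\bl-\ba)\,B_\downarrow\,\me^{-\int_0^t\alpha(y(s))\,\md s}\prod_{i=1}^n\md a_i\,F(\md\ell_i)\prod_{j=1}^m\md u_j\,F(\md\ell_j').
\]
Here $B_\downarrow$ contains a factor $\alpha(k)$ for each jump of $y$ from $k+1$ to $k$, $k\ge1$. Outside a null set, all jumps of $y$ have size one.

Let $B_\uparrow$ contain a factor $\alpha(k)$ for each jump of $y$ from $k$ to $k+1$. As $y$ travels from $n$ to $0$,
\[
B_\downarrow=\alpha(1)\cdots\alpha(n-1)B_\uparrow=n!\,w_nB_\uparrow.
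\]
Now $B_\uparrow\exp\{-\int_0^t\alpha(y(s))\,\md s\}$ is the likelihood that the process started from $\ba$ has births at the times $u_j$, with lifetimes $\ell_j'$, and then dies out. Integrating it over $(u_j),(\ell_j')$, dividing by $m!$ and summing over $m$ gives $h(\ba)$. Finally, $1_{\{0<a<\ell\}}\,\md a\,F(\md\ell)$ is the law of $(L_i-X_i,L_i)$.
\end{proof}

Next we study the effect of one extra individual. For $2\le N<\infty$, let $h_N(\bx)$ be the probability of extinction before the size reaches $N$, so $h_N=0$ on lists of length at least $N$. Let $\kappa_N=1-\mE[h_N(Q)]$. As $N\to\infty$, $h_N\uparrow h$ and $\kappa_N\downarrow\kappa$, and we put $h_\infty=h$ and $\kappa_\infty=\kappa$. Suppressing $N$, define for $k\ge0$
\[
\Delta_k=h_N(\bX_k)-h_N(\bX_k,Q),\qquad \delta_k=h_N(\bX_k)-h_N(\bX_{k+1}).
\]

\begin{lem}\label{lem:flow}
Let $2\le N\le\infty$. For $1\le k<N$ and bounded symmetric measurable $f$,
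\begin{equation}\label{eq:node}
c_k\mE[f(\bL_k)\Delta_k]=c_{k-1}\mE[f(\bL_{k-1},Q)\Delta_{k-1}].
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
c_k\mE[\Delta_k]=\kappa_N\quad(0\le k<N)\qquad\mbox{and}\qquad\sum_{k=0}^\infty c_k\mE[\Delta_k^2]\le2\kappa_N.
\end{equation}
If $\alpha$ is nondecreasing then $\delta_k\ge0$, $\Delta_k\ge0$ and, for every measurable $f\ge0$,
\begin{equation}\label{eq:mono}
\mE[f(\bL_{k+1})\delta_k]\le\mE[Qf(\bL_k,Q)\Delta_k].
\end{equation}
\end{lem}

\begin{proof}
Let $v=1-h_N$, with the convention that zero entries of a list are deleted. Let $\bx$ have length $k$, where $1\le k<N$, and write $\bx-s$ for $(x_1-s,\ldots,x_k-s)$. Conditioning on the first birth gives, for $0\le s\le\min_i x_i$,
\[
v(\bx)=\me^{-\alpha(k)s}v(\bx-s)+\int_0^s\alpha(k)\me^{-\alpha(k)u}\mE[v(\bx-u,Q)]\,\md u.
\]
Hence $v$ is Lipschitz along every line in the direction $(1,\ldots,1)$, up to the boundary of the orthant. Its derivative along the line is almost everywhere $\alpha(k)\mE[v(\bx,Q)-v(\bx)]$. For $r=1,2$, integrate the derivative of $v^r$ along these lines across the box $\prod_i[0,\ell_i]$, and divide by the volume of the box. This yields
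\[
\alpha(k)\mE[rv^{r-1}(\bX_k)\Delta_k\mid\bL_k=\bl]
=\sum_{i=1}^k\frac1{\ell_i}\mE[v^r(\bX_k^{(i)},\ell_i)-v^r(\bX_k^{(i)})\mid\bL_k=\bl],
\]
where $\bX_k^{(i)}$ is $\bX_k$ without its $i$th entry. Multiply by $w_kf(\bl)$ and average over $\bl$. The factor $1/\ell_i$ turns the law of $L_i$ into $F$, so by symmetry
\begin{equation}\label{eq:parts}
c_k\mE[f(\bL_k)\,rv^{r-1}(\bX_k)\Delta_k]=c_{k-1}\mE[f(\bL_{k-1},Q)\{v^r(\bX_{k-1},Q)-v^r(\bX_{k-1})\}].
\end{equation}
The case $r=1$ is \eqref{eq:node}. Taking also $f=1$ gives the first part of \eqref{eq:energy}, since $\mE[\Delta_0]=\kappa_N$.

Let $G_k=c_k\mE[v^2(\bX_k,Q)-v^2(\bX_k)]=c_k\mE[2v(\bX_k)\Delta_k+\Delta_k^2]$. Then $G_0=\mE[\Delta_0^2]$, and \eqref{eq:parts} with $r=2$ and $f=1$ reads $G_k=G_{k-1}+c_k\mE[\Delta_k^2]$. For finite $N$ it follows that
\[
\sum_{k=0}^\infty c_k\mE[\Delta_k^2]=G_{N-1}=c_{N-1}\mE[1-v^2(\bX_{N-1})]\le2c_{N-1}\mE[\Delta_{N-1}]=2\kappa_N.
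\]
Fatou's lemma gives the case $N=\infty$.

Finally, let $\alpha$ be nondecreasing. Construct the processes from all initial lists by thinning one Poisson process of potential births, marked with lifetimes. Adding an initial individual, or prolonging its life, then cannot decrease the population size at any time. Hence $\Delta_k\ge0$ and $0\le\delta_k\le h_N(\bX_k)-h_N(\bX_k,L_{k+1})$, which gives \eqref{eq:mono}.
\end{proof}

We can now remove the hypothesis $\sum_nc_n<\infty$.

\begin{thm}\label{thm:main}
The following hold for every $\alpha$ and every $Q$ with $\mE[Q]=1$.
\begin{enumerate}
\item[(a)] For $n=1,2,\ldots$,
\begin{equation}\label{eq:main}
\mE[A_n]=w_nq_n.
\end{equation}
If $w_n>0$, then $\mE[A_n]=w_n$ if and only if $\kappa=0$.
\item[(b)] We have $\kappa\le2/\rho$. In particular, if $\rho=\infty$ then $\mE[A_n]=w_n$ for all $n$. If $\alpha$ is nondecreasing then also $\kappa\ge1/(2\mE[Q^2]\rho)$.
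\item[(c)] The formulae \eqref{eq:TCS} hold, with infinite values allowed.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Taking $g=1$ in Lemma \ref{lem:rev} gives \eqref{eq:main}. Taking $g=1-h$ and using the Markov property gives
\[
\mE[A_n1_{\{\rm survival\}}]=w_n\mE[h(\bL_n-\bX_n)\{1-h(\bX_n)\}].
\]
Since $h>0$ and $w_n>0$, the right-hand side vanishes if and only if $q_n=1$. Every $A_k$ is almost surely finite, so a surviving population is almost surely unbounded. It grows by unit steps, so it has $A_n>0$. Thus the left-hand side vanishes if and only if $\kappa=0$.

(b) Use \eqref{eq:energy} with $N=\infty$. If some $c_k=0$ then $\kappa=0$. Otherwise $2\kappa\ge\sum_kc_k(\mE[\Delta_k])^2=\kappa^2\rho$. For the lower bound we may assume that $\rho$ and $\mE[Q^2]$ are finite. For finite $N$, \eqref{eq:mono}, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:lower}
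1=\sum_{k<N}\mE[\delta_k]\le\sum_{k<N}\mE[Q\Delta_k]\le(\mE[Q^2]\rho)^{1/2}(2\kappa_N)^{1/2}.
\end{equation}
Now let $N\to\infty$.

(c) If $\kappa=0$ then $T=\sum_nA_n$, $S=\sum_nnA_n$ and $\mE[C]=1+\sum_n\alpha(n)\mE[A_n]$, so \eqref{eq:TCS} follows from (a). If $\kappa>0$ then $T$, $C$ and $S$ are infinite with positive probability. In that case $\rho<\infty$ by (b), so $c_n\to\infty$ and both series in \eqref{eq:TCS} diverge.
\end{proof}

Thus $\mE[T]$, $\mE[C]$ and $\mE[S]$ are always insensitive. For $\mE[A_n]$, which is always finite, the answer is as follows.

\begin{thm}\label{thm:class}
Fix $n\ge1$. Then $\mE[A_n]$ takes the same value for all $Q$ with $\mE[Q]=1$ if and only if
\begin{enumerate}
\item[(i)] $\rho=\infty$, in which case $\mE[A_n]=w_n$; or
\item[(ii)] there is $\lambda>1$ such that $\alpha(k)=\lambda k$ for all $k\ge1$, in which case $\mE[A_n]=1/(\lambda n)$.
\end{enumerate}
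For every other $\alpha$, $\mE[A_n]$ is already non-constant on the mixtures of at most three exponential distributions with mean $1$.
\end{thm}

Sufficiency of (i) is Theorem \ref{thm:main}(b). Sufficiency of (ii) is due to \cite{BN13,BBN}, and a short proof is given in Section \ref{S:BP}. Necessity is proved in Appendix \ref{A:class}. There, rare individuals with very long lives force $\alpha(k)/k$ to have period $n$, and rare individuals with very short lives force $\alpha(k+1)-\alpha(k)$ to have period $n$. Only linear rates have both properties. Observe that insensitivity for a single $n$ implies insensitivity for all $n$.

\section{Special cases}\label{S:special}

When $\rho<\infty$, Theorem \ref{thm:main} leaves the question of which lifetime distributions give $\kappa=0$, or equivalently $\mE[A_n]=w_n$. We now consider this question, and the classification above, for particular models.

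\subsection{Branching process}\label{S:BP}

Let $\alpha(n)=\lambda n$, so $c_n=\lambda^n$ and $w_n=\lambda^{n-1}/n$. If $\lambda\le1$ then $\rho=\infty$ and $\mE[A_n]=\lambda^{n-1}/n$. If $\lambda>1$ then $\kappa>0$, $h(\bx)=\prod_i\me^{-\lambda\kappa x_i}$ and $1-\kappa=\mE[\me^{-\lambda\kappa Q}]$. Therefore
\[
\mE[\me^{-\lambda\kappa X_1}]=\frac{1-\mE[\me^{-\lambda\kappa Q}]}{\lambda\kappa}=\frac1\lambda.
\]
So $q_n=\lambda^{-n}$, and \eqref{eq:main} gives $\mE[A_n]=1/(\lambda n)$.

This example also shows that the bound $\kappa\le2/\rho$ is sharp. For $Q\equiv1$ we have $\kappa=1-\me^{-\lambda\kappa}$ and $\rho=\lambda/(\lambda-1)$, so $\kappa\rho\to2$ as $\lambda\downarrow1$.

\subsection{Density-dependent branching process}\label{S:DD}

Suppose that crowding may lower the birth rate per individual but not the total birth rate, that is,
\begin{equation}\label{eq:DD}
\alpha(1)>0,\qquad\alpha(n)\mbox{ is nondecreasing},\qquad\alpha(n)/n\mbox{ is nonincreasing}.
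\end{equation}
For population-size-dependent branching in discrete time see \cite{Kleb84}, and for age-dependent versions see \cite{JK00}. The power series $H(z)=\sum_{n\ge0}c_nz^n$ has radius of convergence $z_*=\lim_n n/\alpha(n)>0$. Let $\psi(z)=H'(z)/H(z)^2$ for $0\le z<z_*$, and $\psi(z)=0$ for $z\ge z_*$. Define
\begin{equation}\label{eq:J}
z_t=\mE\left[\frac{tQ}{t+Q}\right],\qquad J=\int_0^\infty\psi(z_t)\,\md t.
\end{equation}
Note that $\psi$ depends only on $\alpha$, while $z_t$ depends only on $Q$ and increases from $0$ to $1$.

\begin{thm}\label{thm:test}
Under \eqref{eq:DD}, for every $Q$ with $\mE[Q]=1$,
\begin{equation}\label{eq:test}
\frac1{400J}\le\kappa\le\frac{10}{J}.
\end{equation}
Hence extinction is certain, and $\mE[A_n]=w_n$, if and only if $J=\infty$.
\end{thm}

The proof is in Appendix \ref{A:test}; we have not tried to optimise the constants.

For example, let $\alpha(n)=n+a$ with $a>0$. Then $H(z)=(1-z)^{-a-1}$, $\psi(z)=(a+1)(1-z)^a$, and $\rho<\infty$ if and only if $a>1$. If $\mP(Q>t)$ is of order $t^{-\beta}$ with $1<\beta<2$, then $1-z_t=\mE[Q^2/(t+Q)]$ is of order $t^{1-\beta}$. Extinction is then certain if and only if $a(\beta-1)\le1$. This model is a critical branching process with immigration. Recurrence tests for processes with immigration are classical \cite{Zubkov,FUB}, as are the related tests for random coverings and infinite server queues \cite{Shepp,Popov}. They use the independence of the immigrant families, which is not available under \eqref{eq:DD}.

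For a nonlinear example, let $\alpha(n)=n+\sqrt n$. Then $\log c_n\sim2\sqrt n$, so $\log\psi(1-\epsilon)\sim-1/\epsilon$ as $\epsilon\downarrow0$. If $\mE[Q1_{\{Q>t\}}]\sim a/\log t$ then $1-z_t\sim a/\log t$. So extinction is certain if $a>1$ and is not if $a<1$.

\begin{cor}\label{cor:var}
For a given $Q$, the equivalence of $\kappa=0$ and $\rho=\infty$ holds for all nondecreasing $\alpha$ if and only if ${\rm var}(Q)<\infty$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(b). Suppose that $\mE[Q^2]=\infty$. Then $t(1-z_t)\to\infty$, so $I(\theta)=\int_0^\infty(1-z_t)^{1+\theta}\,\md t$ satisfies $\theta I(\theta)\to\infty$ as $\theta\downarrow0$. For $j\ge1$ choose $\theta_j\in(0,\frac12]$ with $\theta_jI(\theta_j)\ge2^j$, and probabilities $\pi_j$ proportional to $2^{-j}\theta_j$. Put
\[
g(x)=\sum_j\pi_jx^{1+\theta_j},\qquad c_n=\frac1{g(1/(n+1))},\qquad\alpha(n)=\frac{nc_n}{c_{n-1}}.
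\]
Then $\rho\le\sum_j\pi_j(1+1/\theta_j)<\infty$. The sequence $1/c_n$ is a mixture of log-convex sequences, so it is log-convex and $\alpha(n)/n$ is nonincreasing. Also $n+1\le\alpha(n)\le n(1+1/n)^{3/2}\le n+2$, so \eqref{eq:DD} holds with $z_*=1$.

Let $0<\epsilon<1$. From $c_ng(\epsilon)\le1+(n+1)^2\epsilon^2$ we obtain $H(1-\epsilon)\le3/\{\epsilon g(\epsilon)\}$. As $c_n$ is nondecreasing, $(1-z)H(z)$ is nondecreasing, so $H'(1-\epsilon)/H(1-\epsilon)\ge1/\epsilon$. Hence $\psi(1-\epsilon)\ge g(\epsilon)/3$ and $J\ge\frac13\sum_j\pi_jI(\theta_j)=\infty$. By Theorem \ref{thm:test}, $\kappa=0$.
\end{proof}

\subsection{Constant lifetimes}\label{S:const}

In a branching process, constant lifetimes maximise the survival probability. For oscillating birth rates they can make survival impossible.

\begin{thm}\label{thm:const}
There is a birth rate $\alpha$ for which $\kappa\ge\frac14$ when $Q\sim{\rm Exp}(1)$, but $\kappa=0$ when $Q\equiv1$.
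\end{thm}

\begin{proof}
For $j\ge0$ let $\alpha(2j+1)=a_j$ and $\alpha(2j+2)=2(2j+1)(2j+2)/a_j$, where $a_j\ge2j+1$ is to be chosen. Then $c_{2j}=2^j\le c_{2j+1}$, so $\rho\le4$, which gives the first claim.

Let $Q\equiv1$, $n=2j\ge2$ and $a=a_j$. For $\bx\in(0,1]^n$, let $\beta(\bx)$ be the probability that the process started from $(\bx,1)$ reaches size $n+3$ before falling below $n+1$. This depends on $\alpha$ only through $a$. Survival requires a birth in state $n$ that is followed by this event, so Lemma \ref{lem:rev} gives
\[
\kappa\le\alpha(n)\mE\left[\int_0^\infty\beta(\bR_t)1_{\{Y_t=n\}}\,\md t\right]\le2^j\,\mE[\beta(\bX_n)].
\]
We show that $\beta(\bx)\to0$ as $a\to\infty$ whenever $0,x_1,\ldots,x_n,1$ are distinct. By bounded convergence each $a_j$ can then be chosen to make the last bound smaller than $1/j$, whence $\kappa=0$.

Fix an integer $m$. On each entry to state $n+1$, realise the waiting time for a birth as $1/a$ times a fresh ${\rm Exp}(1)$ variable. With probability tending to $1$ as $a\to\infty$, two things happen. No birth occurs in state $n+2$ before time $m+1$. Also, the first $(m+1)(n+2)+1$ waiting times have a sum less than half the smallest distance among $0,x_1,\ldots,x_n,1$. We work on this event, until time $m+1$ or until the size falls to $n$.

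The first birth occurs at a time $E_0/a$. This individual and the one born at time $0$ form a \emph{pair} of nearly equal age. Regard each later newborn as replacing the individual who has just died. Any individual outside the pair is replaced before another death occurs. Suppose that the ages in the pair differ by $G/a$, and that $E/a$ is the waiting time following the death of its elder member. If $E>G$, the younger member dies before the elder is replaced, and the size falls to $n$. If $E<G$, both are replaced, and the ages in the new pair differ by $(G-E+E')/a$, where $E'/a$ is the next waiting time. Consequently
\[
\limsup_{a\to\infty}\beta(\bx)\le\mP\left(E_0+\sum_{i=1}^{l-1}(E_i'-E_i)>E_l\mbox{ for }l=1,\ldots,m\right),
\]
where the $E_i$ and $E_i'$ are \emph{iid} ${\rm Exp}(1)$. A non-degenerate symmetric random walk is almost surely unbounded below, so the right-hand side tends to $0$ as $m\to\infty$.
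\end{proof}

Sufficiently spread-out lifetimes rule out this behaviour. Suppose that $Q$ has a density $f$ and that $K=\int_0^\infty\bar F(x)^2/f(x)\,\md x<\infty$, where $\bar F(x)=\mP(Q>x)$ and $0/0=0$. Then $\mE[\delta_k]=\mE[\Delta_k\bar F(Q)/f(Q)]$, and the argument at \eqref{eq:lower} gives $\kappa\ge1/(2K\rho)$ for every $\alpha$. We do not have an explicit test for $\kappa=0$ that covers all pairs $(\alpha,Q)$.

\subsection{Processor-sharing queues}\label{S:PS}

In the single-class model of \cite{Z07}, $n$ customers share equally a total service rate $\beta(n)>0$, arrivals occur at rate $\alpha(n)$, and workloads are \emph{iid} copies of $Q$. Running the clock at speed $\beta(n)/n$ in state $n$ turns a busy period into the process of Section \ref{S:generic} with birth rate $n\alpha(n)/\beta(n)$. This multiplies the time spent in state $n$ by $\beta(n)/n$. By Theorem \ref{thm:class}, the mean time spent in state $n$ during a possibly infinite busy period is therefore insensitive if and only if $\sum_k\prod_{i=1}^k\beta(i)/\alpha(i)=\infty$ or $\alpha(k)/\beta(k)$ is constant in $k\ge1$.

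\appendix

\section{Proof of Theorem \ref{thm:class}}\label{A:class}

It remains to prove necessity. Testing insensitivity against mixtures of exponentials is a familiar device for stationary networks; see \cite{BP02} and \cite{Z07}, Theorem 2.

Assume that $\rho<\infty$, so all $\alpha(k)$ are positive, and that $\mE[A_n]$ is the same for all mixtures of at most three exponential distributions with mean $1$. Write $r_k=1/c_k$. By \eqref{eq:main} and \eqref{eq:KM}, all these mixtures have
\[
q_n=\gamma:=\rho^{-1}\sum_{k\ge n}r_k<1.
\]
We shall also use lifetimes with mean $z<1$, keeping $\alpha$ fixed. By a change of time scale, Section \ref{S:generic} applies to them with $c_k$ replaced by $c_kz^k$ and $\rho$ by $\rho(z)=\sum_kr_kz^{-k}$. We write $q_n(Q)$ for the resulting value of $q_n$.

If $Q$ is a mixture of exponentials with weights $p_i$, rates $\mu_i$ and mean $z$, give each individual the \emph{type} $i$ of its component. The numbers of each type form a Markov chain, and in this appendix $h$ and $h_N$ denote its extinction probabilities. An individual with an equilibrium residual lifetime has type $i$ with probability $p_i/(\mu_iz)$.

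\begin{lem}\label{lem:long}
Let $Q$ be a mixture of at most two exponentials, with mean $z<1$. Then $z^nq_n(Q)\le\gamma$, with equality if $\rho(z)<\infty$.
\end{lem}

\begin{proof}
For $0<\eta\le\frac12$, form $Q_\eta$ by multiplying each weight $p_i$ and each rate $\mu_i$ by $1-\eta$, and adding a \emph{slow} type with weight $\eta$ and rate $\eta/(1-z)$. Then $\mE[Q_\eta]=1$. A subscript $\eta$ refers to $Q_\eta$. The equilibrium type probabilities for $Q_\eta$ are $p_i/\mu_i$ and $1-z$, whatever the value of $\eta$. Let $\xi_k$ be a population of $k$ individuals with independent types from this law.

For fixed $N$, the chain stopped at sizes $0$ and $N$ is finite, its rates are continuous in $\eta\ge0$, and absorption is certain even when $\eta=0$. Its absorption probabilities are therefore continuous at $\eta=0$, where slow individuals are never born and never die. Thus
\begin{equation}\label{eq:cont}
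\kappa_{N,\eta}\to\kappa_N,\qquad\mE[h_{N,\eta}(\xi_n)]\to z^nq_n^{(N)}\qquad\mbox{as }\eta\to0,
\end{equation}
where $q_n^{(N)}$ is defined as $q_n(Q)$ but with $h_N$ in place of $h$. As $\mE[h_{N,\eta}(\xi_n)]\le\gamma$ and $q_n^{(N)}\uparrow q_n(Q)$, the inequality follows.

Now suppose that $\rho(z)<\infty$. If births at rate $1$ are added in the empty state, the chain for $Q_\eta$ satisfies detailed balance for the measure $w_k\mP(\xi_k=\cdot)$ on populations of size $k$, with $w_0=1$. Its Dirichlet form is
\[
\mathcal D_\eta(u)=\sum_{k\ge0}c_k\mE[\{u(\xi_k+e)-u(\xi_k)\}^2],
\]
where $e$ is an independent newborn. By the Dirichlet principle for finite networks (\cite{LP}, Chapter 2), $h_{N,\eta}$ minimises $\mathcal D_\eta$ among functions equal to $1$ at the empty state and to $0$ at sizes at least $N$, and the minimum is $\kappa_{N,\eta}$. Let $M>N$ and $u=h_{M,\eta}-h_{N,\eta}$. Since $h_{N,\eta}$ is admissible in the problem for $M$, Pythagoras' theorem gives $\mathcal D_\eta(u)=\kappa_{N,\eta}-\kappa_{M,\eta}$. Deleting from $\mathcal D_\eta$ all terms that involve a slow individual leaves $1-\eta$ times the form for $Q$. Hence $\kappa_{M,\eta}\ge(1-\eta)\kappa_M$, and
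\begin{equation}\label{eq:Du}
\mathcal D_\eta(u)\le\kappa_{N,\eta}-(1-\eta)\kappa.
\end{equation}

Add individuals to $\xi_n$ one at a time, each independently of non-slow type $i$ with probability $p_i/(\mu_iz)$. After $j$ additions, the law of the population is at most $z^{-j}$ times that of $\xi_{n+j}$. The law of the next type added is at most $K$ times that of $e$, where $K=2/(z\min_i\mu_i)$. As $u$ vanishes on large populations, telescoping and the Cauchy--Schwarz inequality give
\[
\mE[u(\xi_n)]\le\sum_{j\ge0}\left(Kz^{-j}\mE[\{u(\xi_{n+j}+e)-u(\xi_{n+j})\}^2]\right)^{1/2}\le\{K\rho(z)\mathcal D_\eta(u)\}^{1/2}.
\]
Insert \eqref{eq:Du}, let $M\to\infty$, and then let $\eta\to0$ using \eqref{eq:cont}. We obtain
\[
\gamma-z^nq_n^{(N)}\le\{K\rho(z)(\kappa_N-\kappa)\}^{1/2}.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\medskip\noindent\emph{Step 1: $\alpha(k)/k$ has period $n$.}
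Apply Lemma \ref{lem:long} with $Q$ exponential of mean $z$. If $\rho(z)=\infty$ then $q_n(Q)=1$ by Theorem \ref{thm:main}, so $z^n\le\gamma$. Thus $\rho(z)<\infty$ for $z\in(z_0,1)$, where $z_0=\gamma^{1/n}$. For these $z$, the lemma and \eqref{eq:KM} give
\[
\sum_{k\ge0}r_{k+n}z^{-k}=\gamma\sum_{k\ge0}r_kz^{-k}.
\]
Comparing coefficients,
\begin{equation}\label{eq:period}
r_{k+n}=\gamma r_k\qquad(k\ge0).
\end{equation}
So $\lambda_k=\alpha(k)/k=r_{k-1}/r_k$ has period $n$ and, in particular, is bounded.

\medskip\noindent\emph{Step 2: a bound on extinction probabilities.}
Fix $z\in(z_0,1)$, put $\mu=1/z$ and let $\theta>\mu$. For small $\eta>0$, let $Q$ have a type 1 with weight $1-\eta$ and rate $\mu_\eta$, and a type 2 with weight $\eta$ and rate $\theta$, where $\mu_\eta$ is chosen so that $\mE[Q]=z$. Then $\mu_\eta<\mu$, and $\mu_\eta\to\mu$ as $\eta\to0$. Let $h(i,j)$ be the extinction probability from $i$ individuals of type 1 and $j$ of type 2.

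Choose $\mu'\in(\mu,1/z_0)$, and let $v_k$ be the extinction probability from $k$ individuals whose lifetimes are exponential with rate $\mu'$. Then
\[
\lambda_k(v_{k+1}-v_k)+\mu'(v_{k-1}-v_k)=0\qquad(k\ge1).
\]
By \eqref{eq:KM} and \eqref{eq:period}, $v_k$ is strictly decreasing and $v_{k+n}=v_nv_k$. So there are $b>0$ and $B<\infty$ with $1+b\le v_{k-1}/v_k\le B$ for all $k\ge1$.

Put $V(i,j)=v_{i+j}B^j$. Deaths of type 2 do not increase $V$. At a state of size $k=i+j\ge1$, the generator applied to $V$ is therefore at most
\[
kB^j\{\lambda_k(v_{k+1}-v_k)+\eta B\lambda_kv_k+\mu(v_{k-1}-v_k)\}\le kV(i,j)\{\eta B\max_l\lambda_l-(\mu'-\mu)b\}.
\]
This is negative for small $\eta$. Since $V(0,0)=1$, it follows that, for such $\eta$,
\begin{equation}\label{eq:dom}
h(i,j)\le v_{i+j}B^j,\qquad\mbox{where }v_k\le(1+b)^{-k}.
\end{equation}
None of $v_k$, $b$ and $B$ depends on $\eta$ or $\theta$.

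\medskip\noindent\emph{Step 3: the increments of $\alpha$ have period $n$.}
For a summable sequence $(u_k)_{k\ge0}$ let
\[
\Gamma(u_k)=\sum_{k\ge n}u_k-\gamma\mu^n\sum_{k\ge0}u_k.
\]
By \eqref{eq:period}, $\Gamma(r_k\mu^k)=0$. Take $Q$ as in Step 2. The equilibrium probability of type 2 is $\epsilon=\eta\mu/\theta<\eta$. Let $h_k^{(i)}$ be the extinction probability from $k$ equilibrium individuals together with one of type $i$. By \eqref{eq:dom}, $h_k^{(i)}\le Bv_{k+1}(1+\epsilon B)^k$, which decays geometrically, uniformly for small $\eta$. The definition of $q_{k+1}$ and the first part of \eqref{eq:energy} give
\[
q_{k+1}=(1-\epsilon)h_k^{(1)}+\epsilon h_k^{(2)},\qquad q_k=(1-\eta)h_k^{(1)}+\eta h_k^{(2)}+\kappa r_k\mu^k.
\]
By Lemma \ref{lem:long}, $\Gamma(q_k-q_{k+1})=q_n-\gamma\mu^n=0$. Subtracting the two equations, applying $\Gamma$ and dividing by $\eta-\epsilon$, we find that
\begin{equation}\label{eq:Gam}
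\Gamma(h_k^{(2)})=\Gamma(h_k^{(1)}).
\end{equation}

Let $\eta\to0$ along a sequence on which $h(i,j)$ converges for all $i,j$. The limit of $h(k,0)$ is harmonic for the birth-death chain with individual death rate $\mu$, equals $1$ at $k=0$ and tends to $0$ by \eqref{eq:dom}. It is therefore
\[
f_k=\rho(z)^{-1}\sum_{j\ge k}r_j\mu^j.
\]
The limit $u_k$ of $h(k,1)$ satisfies $0\le u_k\le Bv_{k+1}$ and, by the first-step equations,
\begin{equation}\label{eq:res}
(\mathcal Gu)_k=\theta(u_k-f_k),\qquad\mbox{where }(\mathcal Gu)_k=\alpha(k+1)(u_{k+1}-u_k)+k\mu(u_{k-1}-u_k).
\end{equation}
Dominated convergence in \eqref{eq:Gam} gives $\Gamma(u_k)=\Gamma(f_{k+1})$. This equals $\Gamma(f_k)$, because $f_k-f_{k+1}$ is proportional to $r_k\mu^k$. Hence $\Gamma((\mathcal Gu)_k)=0$.

Now let $\theta\to\infty$. We have $|(\mathcal Gu)_k|\le K'(k+1)(1+b)^{-k}$ with $K'$ independent of $\theta$. So \eqref{eq:res} shows that $u_k\to f_k$, and dominated convergence gives $\Gamma((\mathcal Gf)_k)=0$. Put $d_0=\alpha(1)$ and $d_k=\alpha(k+1)-\alpha(k)$ for $k\ge1$. Since $kr_{k-1}=\alpha(k)r_k$, we have $(\mathcal Gf)_k=-d_kr_k\mu^k/\rho(z)$. Using \eqref{eq:period} once more,
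\[
\sum_{k\ge0}(d_{k+n}-d_k)r_k\mu^k=0.
\]
This holds for all $\mu\in(1,1/z_0)$, so $d_{k+n}=d_k$ for all $k$.

Finally, by Step 1, for $k\ge1$,
\[
n\lambda_k=\alpha(k+n)-\alpha(k)=d_k+\cdots+d_{k+n-1},
\]
and the right-hand side does not depend on $k$. Thus $\alpha(k)=\lambda k$, and $\lambda>1$ because $\rho<\infty$. \qed

\section{Proof of Theorem \ref{thm:test}}\label{A:test}

If $z_*>1$ then $\rho=\infty$ and $\psi(z_t)\to\psi(1)>0$, so $\kappa=0$ and $J=\infty$. Assume therefore that $z_*\le1$, and let $t_*=\sup\{t:z_t<z_*\}\in(0,\infty]$. Since $\alpha(k)/k\ge1/z_*$, we have $c_kz_*^k\ge1$. Hence $H(z_t)\to\infty$ as $t\uparrow t_*$.

We begin with the consequences of \eqref{eq:DD} for $H$. For $0<z<z_*$ put
\[
\Lambda(z)=\frac{H'(z)}{H(z)},\qquad P_k=\frac{c_kz^k}{H(z)},\qquad\sigma_k=\sum_{j>k}\{\alpha(j+1)-\Lambda(z)\}P_j.
\]

\begin{lem}\label{lem:H}
The function $\Lambda$ is nondecreasing and $\psi=\Lambda/H$ is nonincreasing. For $0<z<z_*$ we have $\sigma_{-1}=0$ and
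\begin{equation}\label{eq:sigma}
0\le\sigma_k\le z\Lambda(z)\alpha(k+1)P_k\quad(k\ge0),\qquad\sum_{k\ge0}c_k\alpha(k+1)^2z^k\le2\Lambda(z)^2H(z).
\end{equation}
For $0<x<y<z_*$,
\begin{equation}\label{eq:decay}
\psi(y)\le\psi(x)\exp\{1-\Lambda(x)(y-x)\}.
\end{equation}
\end{lem}

\begin{proof}
We have $z\alpha(j+1)P_j=(j+1)P_{j+1}$, and the law $(P_j)$ has mean $z\Lambda$. So $\sum_j\alpha(j+1)P_j=\Lambda$, that is, $\sigma_{-1}=0$. As $\alpha$ is nondecreasing, $\sigma_k\ge0$.

As $\alpha(j)/j$ is nonincreasing, $(P_j)$ is log-concave, so $P_iP_j\le P_mP_{i+j-m}$ for $i<m\le j$. With $m=k+1$,
\begin{align*}
z\sigma_k+mP_m&=\sum_{j\ge m}(j-z\Lambda)P_j=\sum_{i<m\le j}(j-i)P_iP_j\\
&\le P_m\sum_{l\ge0}P_l\sum_{i=0}^{\min\{l,m-1\}}(l+m-2i)=P_m\sum_{l\ge0}P_l\,m(l+1)=mP_m(z\Lambda+1).
\end{align*}
Thus $\sigma_k\le\Lambda mP_m$, which is the first bound in \eqref{eq:sigma}.

Now $\sum_{k\ge0}\sigma_k=\sum_jj\{\alpha(j+1)-\Lambda\}P_j=z\Lambda'$. Summing the bounds on $\sigma_k$ therefore gives $0\le\Lambda'\le\Lambda^2$. Hence $\psi'=(\Lambda'-\Lambda^2)/H\le0$, and
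\[
\sum_kc_k\alpha(k+1)^2z^k\le\sum_kc_k\alpha(k+1)\alpha(k+2)z^k=H''=(\Lambda'+\Lambda^2)H\le2\Lambda^2H.
\]

In \eqref{eq:decay} we may assume that $y'=y-1/\Lambda(x)$ exceeds $x$. Since $\psi=-(1/H)'$,
\[
\frac{\psi(y)}{\Lambda(x)}\le\int_{y'}^y\psi(z)\,\md z\le\frac1{H(y')}\le\frac{\me^{-\Lambda(x)(y'-x)}}{H(x)},
\]
which is \eqref{eq:decay}.
\end{proof}

Let $p_t(\ell)=t/(t+\ell)$, so that $z_t=\mE[p_t(L_1)]$. Write $H_t$, $\Lambda_t$ and $\psi_t$ for the values of $H$, $\Lambda$ and $\psi$ at $z_t$, and use a dot for differentiation in $t$. For $0<s<t<t_*$ define the following functions of $(s,t)$:
\[
x=\mE[p_s(L_1)p_t(L_1)],\qquad b=\mE\left[\frac{Q^2}{(s+Q)(t+Q)}\right],\qquad D=\Lambda(x)tb.
\]
Since $\dot z_t=\mE[Q^2/(t+Q)^2]$ and $s/(s+Q)\le t/(t+Q)$,
\begin{equation}\label{eq:chord}
x\le z_s,\qquad z_t-x=tb,\qquad s\dot z_s\le tb,\qquad t\dot z_t\le tb.
\end{equation}
Both bounds in \eqref{eq:test} rest on the next estimate.

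\begin{lem}\label{lem:kernel}
For $0<\tau<t_*$, let $J_\tau=\int_0^\tau\psi_t\,\md t$. Then
\[
\iint_{0<s<t<\tau}\psi_s\psi_t\,bH(x)\,\md s\,\md t\le\tfrac52J_\tau,\qquad
\iint_{0<s<t<\tau}\psi_s\psi_t\,bH(x)(1+D)^2\,\md s\,\md t\le50J_\tau.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:H} and \eqref{eq:chord}, $\psi(x)\ge\psi_s$ and $\psi(x)\ge\me^{D-1}\psi_t$. Hence
\[
\psi_s\psi_t\,bH(x)=\frac{\psi_s\psi_tD}{t\psi(x)}\le\frac{\sqrt{\psi_s\psi_t}}{t}\,D\me^{(1-D)/2}.
\]
On $D\ge0$, the function $D\me^{(1-D)/2}$ is largest at $D=2$, where it is less than $\frac54$. The function $D(1+D)^2\me^{(1-D)/2}$ is largest at $D=(5+\sqrt{33})/2$, where it is less than $25$. Hardy's inequality states that $t^{-1}\int_0^tg(s)\,\md s$ has at most twice the $L^2(0,\tau)$ norm of $g$. Together with the Cauchy--Schwarz inequality, it gives
\[
\int_0^\tau\frac{\sqrt{\psi_t}}{t}\int_0^t\sqrt{\psi_s}\,\md s\,\md t\le2J_\tau.\qedhere
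\]
\end{proof}

For sequences $V=(V_k)_{k\ge0}$ and $W=(W_k)_{k\ge0}$ of random variables, let $\langle V,W\rangle=\sum_kc_k\mE[V_kW_k]$, with norm $\|\cdot\|$. By \eqref{eq:energy}, $\|\Delta\|^2\le2\kappa_N$. Put
\[
\Pi_k=\Pi_k(t)=\prod_{i=1}^kp_t(L_i),\qquad V_k(t)=\Pi_k(t)\frac{Q}{t+Q},\qquad W_k(t)=\alpha(k+1)V_k(t).
\]
By independence and \eqref{eq:sigma}, for $s<t<t_*$,
\begin{equation}\label{eq:inner}
\langle V(s),V(t)\rangle=bH(x),\qquad\langle W(s),W(t)\rangle\le2\Lambda(x)^2\,bH(x).
\end{equation}

\medskip\noindent\emph{The upper bound.}
Take $N=\infty$ and $0<t<t_*$, and let $F_k=c_k\mE[\Pi_k\Delta_k]$. Then $F_0=\kappa$ and $|F_k|\le c_kz_t^k\to0$. By \eqref{eq:node}, $F_{k+1}=c_k\mE[\Pi_kp_t(Q)\Delta_k]$, so $F_k-F_{k+1}=c_k\mE[V_k(t)\Delta_k]$. Summing over $k$ gives the identity
\[
\kappa=\langle\Delta,V(t)\rangle\qquad(0<t<t_*).
\]
Multiply by $\psi_t$ and integrate over $(0,\tau)$, where $\tau<t_*$; on this interval $\psi_t$ and $\|V(t)\|$ are bounded. By \eqref{eq:inner} and Lemma \ref{lem:kernel},
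\[
(\kappa J_\tau)^2\le\|\Delta\|^2\left\|\int_0^\tau\psi_tV(t)\,\md t\right\|^2\le2\kappa\cdot5J_\tau.
\]
Letting $\tau\uparrow t_*$ gives $\kappa\le10/J$.

\medskip\noindent\emph{The lower bound.}
Assume that $J<\infty$ and take $N$ finite. For $0<t<t_*$, evaluate $P_k$ and $\sigma_k$ at $z_t$, and let
\[
\varphi_k=z_t^{-k}\mE[\Pi_kh_N(\bX_k)],\qquad\Phi(t)=\sum_kP_k\varphi_k=\frac1{H_t}\sum_{k<N}c_k\mE[\Pi_kh_N(\bX_k)].
\]
The function $\Phi$ is continuously differentiable. It tends to $1$ as $t\downarrow0$, and to $0$ as $t\uparrow t_*$ because $H_t\to\infty$. By symmetry and the relation $(k+1)c_{k+1}=\alpha(k+1)c_k$,
\begin{align*}
\dot\Phi&=\frac1{H_t}\sum_k\alpha(k+1)c_k\mE[\Pi_k\dot p_t(L_{k+1})h_N(\bX_{k+1})]-\Lambda_t\dot z_t\Phi\\
&=-\frac1{H_t}\sum_k\alpha(k+1)c_k\mE[\Pi_k\dot p_t(L_{k+1})\delta_k]+\dot z_t\sum_k\{\alpha(k+1)-\Lambda_t\}P_k\varphi_k.
\end{align*}
Since $\{\alpha(k+1)-\Lambda_t\}P_k=\sigma_{k-1}-\sigma_k$, the last sum equals $-\sum_k\sigma_k(\varphi_k-\varphi_{k+1})$. Also $\varphi_k-\varphi_{k+1}=z_t^{-k-1}\mE[\Pi_{k+1}\delta_k]\ge0$. So \eqref{eq:sigma} gives
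\[
-\dot\Phi\le\frac1{H_t}\sum_k\alpha(k+1)c_k\mE\big[\Pi_k\{\dot p_t(L_{k+1})+\Lambda_t\dot z_tp_t(L_{k+1})\}\delta_k\big].
\]
Apply \eqref{eq:mono}, noting that $Q\dot p_t(Q)\le Q/(t+Q)$ and $Qp_t(Q)=tQ/(t+Q)$. This yields
\[
-\dot\Phi(t)\le\omega_t\langle\Delta,W(t)\rangle,\qquad\mbox{where }\omega_t=\frac{1+\Lambda_tt\dot z_t}{H_t}.
\]

For $s<t$, \eqref{eq:chord} and the monotonicity of $\Lambda$ give $\Lambda(x)\omega_s\le(1+D)\psi_s$ and $\Lambda(x)\omega_t\le(1+D)\psi_t$. All terms are nonnegative, so Tonelli's theorem, \eqref{eq:inner} and Lemma \ref{lem:kernel} show that
\[
\left\|\int_0^{t_*}\omega_tW(t)\,\md t\right\|^2\le4\iint_{0<s<t<t_*}\psi_s\psi_t\,bH(x)(1+D)^2\,\md s\,\md t\le200J.
\]
Consequently
\[
1=-\int_0^{t_*}\dot\Phi(t)\,\md t\le\|\Delta\|\,(200J)^{1/2}\le(400\kappa_NJ)^{1/2}.
\]
Letting $N\to\infty$ gives $\kappa\ge1/(400J)$. The last assertion of the theorem now follows from Theorem \ref{thm:main}(a). \qed

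\begin{thebibliography}{99}

\bibitem{BBN} Ball, F., Britton, T. and Neal, P. (2016). On expected durations of birth-death processes, with applications to branching processes and SIS epidemics. \emph{J. Appl. Prob.} \textbf{53}, 203--215. arXiv:1408.0641.

\bibitem{BP02} Bonald, T. and Prouti\`ere, A. (2002). Insensitivity in processor-sharing networks. \emph{Performance Evaluation} \textbf{49}, 193--209.

\bibitem{BN13} Britton, T. and Neal, P. (2013). On the expected time a branching process has $K$ individuals alive. arXiv:1304.8014.

\bibitem{DFL} D\'avila Felipe, M. and Lambert, A. (2015). Time reversal dualities for some random forests. \emph{ALEA} \textbf{12}, 399--426.

\bibitem{FUB} Foucart, C. and Uribe Bravo, G. (2014). Local extinction in continuous-state branching processes with immigration. \emph{Bernoulli} \textbf{20}, 1819--1844.

\bibitem{GL} Gaudilli\`ere, A. and Landim, C. (2014). A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Prob. Theory Relat. Fields} \textbf{158}, 55--89.

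\bibitem{JK00} Jagers, P. and Klebaner, F. C. (2000). Population-size-dependent and age-dependent branching processes. \emph{Stoch. Process. Appl.} \textbf{87}, 235--254.

\bibitem{KM} Karlin, S. and McGregor, J. (1957). The classification of birth and death processes. \emph{Trans. Amer. Math. Soc.} \textbf{86}, 366--400.

\bibitem{Kelly} Kelly, F. P. (1979). \emph{Reversibility and Stochastic Networks}. Wiley, Chichester.

\bibitem{Kleb84} Klebaner, F. C. (1984). On population-size-dependent branching processes. \emph{Adv. Appl. Prob.} \textbf{16}, 30--55.

\bibitem{Lambert11} Lambert, A. (2011). Species abundance distributions in neutral models with immigration or mutation and general lifetimes. \emph{J. Math. Biol.} \textbf{63}, 57--72.

\bibitem{LP} Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

\bibitem{Lyons83} Lyons, T. (1983). A simple criterion for transience of a reversible Markov chain. \emph{Ann. Prob.} \textbf{11}, 393--402.

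\bibitem{Popov} Popov, S. (2024). On transience of $M/G/\infty$ queues. arXiv:2406.03517.

\bibitem{Sev57} Sevast'yanov, B. A. (1957). An ergodic theorem for Markov processes and its application to telephone systems with refusals. \emph{Theory Prob. Appl.} \textbf{2}, 104--112.

\bibitem{Shepp} Shepp, L. A. (1972). Covering the line with random intervals. \emph{Z. Wahrscheinlichkeitsth.} \textbf{23}, 163--170.

\bibitem{Whittle85} Whittle, P. (1985). Partial balance and insensitivity. \emph{J. Appl. Prob.} \textbf{22}, 168--176.

\bibitem{Z07} Zachary, S. (2007). A note on insensitivity in stochastic networks. \emph{J. Appl. Prob.} \textbf{44}, 238--248.

\bibitem{Zubkov} Zubkov, A. M. (1972). Life-periods of a branching process with immigration. \emph{Theory Prob. Appl.} \textbf{17}, 174--183.

\end{thebibliography}

\end{document}
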